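# $Q$-aggregation of affine estimators is nearly optimal for every star-shaped dictionary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian regression with fixed design, the goal of aggregation is to predict almost as well as the best element of a dictionary, with no assumption on the regression function. Optimal remainders are classically computed for the worst dictionary of a given type. We consider an arbitrary star-shaped dictionary of polynomially bounded radius. We show that its minimax remainder is attained, in expectation and in deviation and up to a factor $n^{o(1)}$, by $Q$-aggregation of finitely many affine estimators. The optimal rate is therefore determined by a geometric problem: approximating the squared distance to the dictionary by a minimum of quadratic functions. Aggregating fixed functions, in contrast, can lose a power of $n$. The result follows from a universality theorem for the oracle bound of affine aggregation. The same theorem shows that a union of chi-square tests is nearly optimal against every set of alternatives.

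## 1. Introduction

Aggregation theory measures the cost of competing with a family of functions that need not contain the truth. Given design points $x_1,\dots,x_n$, we observe
$$
Y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,n,
$$
where the $\xi_i$ are i.i.d. $\mathcal N(0,\sigma^2)$ and $\sigma$ is known. We identify a function with its vector of values and write $\operatorname{MSE}(f)=\|f-\eta\|^2=\frac1n\sum_i(f(x_i)-\eta(x_i))^2$. A *dictionary* is any nonempty set $\mathcal H\subset\mathbb R^n$. The smallest possible remainder in a sharp oracle inequality for $\mathcal H$ is the *minimax regret*
$$
R(\mathcal H)=\inf_{\hat\eta}\sup_{\eta\in\mathbb R^n}\Big\{\mathbb E\operatorname{MSE}(\hat\eta)-\inf_{f\in\mathcal H}\operatorname{MSE}(f)\Big\}.
$$

The classical rates of aggregation give the worst value of $R(\mathcal H)$ when $\mathcal H$ consists of $M$ functions, or of their convex, linear or sparse combinations [Nemirovski (2000), Tsybakov (2003), Rigollet and Tsybakov (2011)]. Building on Rigollet (2012), Dai, Rigollet and Zhang (2012) showed that $Q$-aggregation mimics the best of $M$ fixed functions with high probability, at a price proportional to $\log(1/\pi_j)$ for any prior $\pi$. Inequalities of this form also hold for affine estimators [Leung and Barron (2006), Dalalyan and Salmon (2012), Dai et al. (2014), Bellec (2018), Peng (2026)].

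These results say how well a given list can be combined. They do not say whether combining a list is enough. Given $\mathcal H$, is there always a list whose oracle inequality delivers $R(\mathcal H)$? Or do some dictionaries require nonlinear procedures of a different kind?

To make the question precise, call *affine family* a finite list $\mathcal A=(\mu_j,A_j,\pi_j)_{j\le M}$. Here $\mu_j\in\mathbb R^n$, the $A_j$ are symmetric matrices with $0\preceq A_j\preceq I$, and $\pi$ is a positive probability vector. The $j$th estimator is $y\mapsto\mu_j+A_j(y-\mu_j)$. Its bias, variance and prior weight are summarized in the oracle bound
$$
\mathcal O_{\mathcal A}(\eta)=\min_j\Big\{\langle\eta-\mu_j,(I-A_j)(\eta-\mu_j)\rangle+\frac{8\sigma^2}{n}\Big(\operatorname{tr}A_j^2+\log\frac1{\pi_j}\Big)\Big\}.
$$
The best remainder that this bound can certify is
$$
\mathcal C(\mathcal H)=\inf_{\mathcal A}\sup_{\eta\in\mathbb R^n}\Big\{\mathcal O_{\mathcal A}(\eta)-\inf_{f\in\mathcal H}\|f-\eta\|^2\Big\}. \tag{1.1}
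$$
This quantity involves only distances, ellipsoids and weights. We prove that
$$
R(\mathcal H)\le\mathcal C(\mathcal H)\le n^{o(1)}\big(R(\mathcal H)+\sigma^2/n\big)
$$
for every star-shaped dictionary of polynomially bounded radius. This includes all convex dictionaries and all sparse or low-rank classes of such radius.

In the well-specified problem, where $\eta\in\mathcal H$, the analogous statement is classical. Selection from a net suffices, and local entropy determines the rate [Birgé (2006), Neykov (2023)]. A single linear estimator suffices for quadratically convex orthosymmetric sets [Donoho, Liu and MacGibbon (1990)]. Under misspecification, Rakhlin, Sridharan and Tsybakov (2017) obtained worst-case rates under entropy conditions in random design. Mourtada, Vaškevičius and Zhivotovskiy (2023) obtained localized upper bounds for $Q$-aggregation. We are not aware of an earlier result showing that affine aggregation is sufficient for general dictionaries.

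The proof works with priors. We split an arbitrary prior, at an affordable entropy cost, into components whose Gaussian smoothings satisfy a Poincaré inequality. The main step shows that, at a slightly larger noise level, such a component is essentially no easier to estimate than a Gaussian prior with the same covariance.

Section 2 shows that fixed functions are not sufficient. Section 3 describes the estimator and states the main theorem. Section 4 states the more general result behind it and applies it to signal detection. The remaining proofs are in the Appendix.

**Notation.** The inner product associated with $\|\cdot\|$ is $\langle\cdot,\cdot\rangle$. We write $|\cdot|$ for the unnormalized Euclidean norm and $d(\eta)=\inf_{f\in\mathcal H}|f-\eta|$. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$. From now on, $\xi$ and $\xi'$ denote standard Gaussian vectors independent of everything else. Mutual information is denoted by $\mathcal I(\cdot\,;\cdot)$.

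## 2. Suboptimality of model averaging

Exponential weights, the projection aggregate and $Q$-aggregation of the dictionary itself all take values in the convex hull of $\mathcal H$. On a given dictionary, this restriction can cost a power of $n$. So does the restriction to $A_j=0$ in (1.1), even if the $\mu_j$ may lie outside $\mathcal H$.

**Proposition 2.1.** *Let $\mathcal H=\{f:\|f\|\le\sigma/\sqrt n\}$. Then $\mathcal C(\mathcal H)\le9\sigma^2n^{-2/3}$. On the other hand, both of the following are at least $\sigma^2(\sqrt{n-1}/2-1)/n$:*

*(i) the worst-case regret of any estimator with values in $\mathcal H$;*

*(ii) the supremum in (1.1), for any affine family in which every $A_j=0$.*

*Proof.* Take $\sigma=1$ and multiply all quantities by $n$. Then $\mathcal H$ is the Euclidean unit ball, and
$$
|\eta|^2-2|\eta|\le d(\eta)^2\le|\eta|^2-2|\eta|+1.
$$
For the single estimator with $\mu=0$ and $A=aI$, the expression in (1.1) is at most $2|\eta|-a|\eta|^2+8na^2\le1/a+8na^2$. Take $a=n^{-1/3}$.

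For the lower bounds, draw $\eta\sim\mathcal N(0,I)$ and put $c=\mathbb E|\eta|\ge\sqrt{n-1}$. Then $\mathbb E\,d(\eta)^2\le n-2c+1$. Since $\mathbb E[\eta\mid Y]$ has the law of $\eta/\sqrt2$, an estimator in the unit ball has average risk at least $n-\sqrt2c$. This proves (i).

For (ii), note that $\mathbb E\exp\{(|\eta|^2-|\eta-\mu|^2)/8\}\le1$ for every $\mu$. Summing with weights $\pi_j$ and applying Jensen's inequality gives $\mathbb E\min_j\{|\eta-\mu_j|^2+8\log(1/\pi_j)\}\ge n$. ∎

## 3. Near-optimal learning by $Q$-aggregation of affine estimators

We use the cloning device of Nemirovski (2000). The vectors $Y'=Y+\sigma\xi'$ and $Y''=Y-\sigma\xi'$ are independent, with mean $\eta$ and covariance $2\sigma^2I$. Given an affine family, put $g_j=\mu_j+A_j(Y'-\mu_j)$ and $g_\lambda=\sum_j\lambda_jg_j$. Let $\hat\eta_{\mathcal A}=g_{\tilde\lambda}$, where $\tilde\lambda$ minimizes over the simplex
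$$
Q(\lambda)=\frac12\|Y''-g_\lambda\|^2+\frac12\sum_j\lambda_j\|Y''-g_j\|^2+\frac{8\sigma^2}{n}\sum_j\lambda_j\log\frac1{\pi_j}.
$$

Apply Corollary 3.1 of Dai, Rigollet and Zhang (2012) conditionally on $Y'$, with $\nu=1/2$, $\rho\equiv1$ and $\beta=8\sigma^2$. It states that, with probability at least $1-\delta$,
$$
\operatorname{MSE}(\hat\eta_{\mathcal A})\le\min_j\Big\{\operatorname{MSE}(g_j)+\frac{8\sigma^2}n\log\frac1{\pi_j\delta}\Big\}. \tag{3.1}
$$
The same bound with $\delta=1$ holds in conditional expectation. The following consequence is standard.

**Proposition 3.1.** *For every $\eta$, $\mathbb E\operatorname{MSE}(\hat\eta_{\mathcal A})\le\mathcal O_{\mathcal A}(\eta)$. Moreover, with probability at least $1-\delta$,*
$$
\operatorname{MSE}(\hat\eta_{\mathcal A})\le\mathcal O_{\mathcal A}(\eta)+\frac{18\sigma^2}{n}\log\frac3\delta .
$$

*Proof.* Take $\sigma=1$. Fix the index $j$ that attains $\mathcal O_{\mathcal A}(\eta)$, and write $A=A_j$ and $v=\eta-\mu_j$. Then $|g_j-\eta|^2$ is distributed as
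$$
|(I-A)v|^2+2\sqrt2\,\xi^\top A(I-A)v+2|A\xi|^2 .
$$
Its mean is at most $v^\top(I-A)v+2\operatorname{tr}A^2$.

With probability at least $1-e^{-w}$, the middle term is at most $|A(I-A)v|^2+4w$. With the same probability, $|A\xi|^2\le2\operatorname{tr}A^2+3w$ [Laurent and Massart (2000), Lemma 1]. Since $(1-a)^2(1+a^2)\le1-a$ on $[0,1]$, both claims follow from (3.1). ∎

Our main result is a converse. Define
$$
\bar R(\mathcal H)=\sup_{0<c\le1}R(c\mathcal H).
$$

**Theorem 3.1.** *For every $\varepsilon\in(0,1)$ there is $n_0$ such that the following holds for all $n\ge n_0$ and $\sigma>0$. Let $\mathcal H$ be any dictionary with $\sup_{f\in\mathcal H}\|f\|\le\sigma n^{1/\varepsilon}$. Then there is an affine family $\mathcal A$ such that*
$$
\mathcal O_{\mathcal A}(\eta)\le\inf_{f\in\mathcal H}\|f-\eta\|^2+n^\varepsilon\Big(\bar R(\mathcal H)+\frac{\sigma^2}n\Big)\qquad\text{for all }\eta\in\mathbb R^n .
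$$

Theorem 3.1 is deduced from Theorem 4.1 below in Appendix A.6. If $\mathcal H$ is star-shaped about one of its points, then $c\mathcal H$ is contained in a translate of $\mathcal H$. Hence $\bar R(\mathcal H)=R(\mathcal H)$, and Proposition 3.1 gives the following.

**Corollary 3.1.** *Under the assumptions of Theorem 3.1, suppose that $\mathcal H$ is star-shaped. Then*
$$
R(\mathcal H)\le\mathcal C(\mathcal H)\le n^\varepsilon\big(R(\mathcal H)+\sigma^2/n\big).
$$
*Moreover, there is an affine family such that, for every $\eta$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
\operatorname{MSE}(\hat\eta_{\mathcal A})\le\inf_{f\in\mathcal H}\operatorname{MSE}(f)+n^\varepsilon\Big(R(\mathcal H)+\frac{\sigma^2}{n}\Big)+\frac{18\sigma^2}n\log\frac3\delta .
$$

**Remark 3.1.** The leading constant is one, and $R(\mathcal H)$ is the regret of the best of all estimators for this particular dictionary. No star-shaped dictionary of polynomial radius therefore has a better exponent in expectation than in deviation, down to the level $\sigma^2/n$.

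**Remark 3.2.** The theorem identifies exponents of $n$, not constants or logarithms. It adds nothing for dictionaries with polynomially many elements. We do not know whether $n^\varepsilon$ can be replaced by a power of $\log n$. The family $\mathcal A$ may be very large, and we make no computational claim. The proof uses Gaussian noise throughout.

## 4. Universality of the affine oracle bound

### 4.1. A general comparison theorem

In this section the noise has unit variance. For a random vector $X$ with finite support, put
$$
\operatorname{mmse}(\tau)=\mathbb E\big|X-\mathbb E[X\mid\sqrt\tau X+\xi]\big|^2 .
$$
This function is nonincreasing, and by Guo, Shamai and Verdú (2005),
$$
2\,\mathcal I(X;\sqrt\tau X+\xi)=\int_0^\tau\operatorname{mmse}(u)\,du. \tag{4.1}
$$

**Theorem 4.1.** *For every $\varepsilon\in(0,1)$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $S\subset\{\eta:|\eta|\le e^n\}$, and let $\rho:S\to\mathbb R$ satisfy*
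$$
2\,\mathcal I(X;X+\xi)\le\mathbb E\rho(X)\quad\text{for every }X\text{ with finite support in }S. \tag{4.2}
$$
*Then there is an affine family such that, for all $\eta\in S$,*
$$
\min_j\Big\{(\eta-\mu_j)^\top(I-A_j)(\eta-\mu_j)+n^{-\varepsilon}\Big(\operatorname{tr}A_j^2+\log\frac1{\pi_j}\Big)\Big\}\le\rho(\eta)+n^{-\varepsilon/4}.
$$

Condition (4.2) holds for $\rho(\eta)=2\,\mathrm{KL}(\mathcal N(\eta,I)\,\|\,q)$, whatever the density $q$. By (4.1), it also holds when $\rho(\eta)$ is the risk of an arbitrary procedure, averaged over signal-to-noise ratios in $(0,1)$.

Thus every such risk function is matched pointwise, with leading constant one, by the affine oracle bound at a slightly smaller noise level. The left-hand side is an index of resolvability in the sense of Barron and Cover (1991), with affine estimators in place of fixed candidates.

### 4.2. Signal detection

Unions of chi-square tests are a standard tool in adaptive testing [Baraud, Huet and Laurent (2003)]. Their optimality is known for particular alternatives; see Li and Neykov (2023). Abdalla, Paouris and Vershynin (2026) ask for a geometric characterization of detectability in general. Theorem 4.1 provides one up to a factor $n^{o(1)}$.

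**Corollary 4.1.** *Fix $\varepsilon\in(0,1)$, let $n\ge n_0(\varepsilon)$, and let $\Theta\subset\mathbb R^n$ be arbitrary. Suppose that some test of $\eta=0$ based on $\eta+\xi$ has level at most $1/3$ and power at least $2/3$ on $\Theta$. Then there are finitely many matrices $0\preceq B_j\preceq2I$ and a prior $\pi$ such that every $\eta\in\Theta$ satisfies, for some $j$,*
$$
\eta^\top B_j\eta\ge n^{-\varepsilon}c_j,\qquad c_j=1+\operatorname{tr}B_j^2+\log(1/\pi_j). \tag{4.3}
$$
*Conversely, suppose that (4.3) holds and that we observe $Z=n^\varepsilon\eta+\xi$. The test that rejects when $Z^\top B_jZ-\operatorname{tr}B_j>n^{\varepsilon/2}c_j$ for some $j$ has both errors $O(n^{-\varepsilon})$.*

### 4.3. Stable priors

Call a finitely supported random vector $X$ *stable* if $Z=X+\xi$ satisfies the Poincaré inequality
$$
\operatorname{Var}g(Z)\le2\,\mathbb E|\nabla g(Z)|^2\quad\text{for all smooth }g. \tag{4.4}
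$$
Stability is preserved by translations and orthogonal projections. It implies $\operatorname{Cov}X\preceq I$.

Theorem 4.1 rests on two propositions. The first is the main step. It says that at low signal-to-noise ratio, the gain from nonlinear estimation of a stable vector is controlled by its covariance alone.

**Proposition 4.1.** *Fix $\gamma\in(0,1)$, and let $n\ge n_0(\gamma)$ and $t=n^{-\gamma}$. Every stable $X\in\mathbb R^n$ with covariance $\Sigma$ satisfies*
$$
\mathcal I(X;\sqrt tX+\xi)\ge\frac t2\operatorname{tr}\Sigma-\frac t4\operatorname{tr}\Sigma^2-n^{-2}.
$$

**Proposition 4.2.** *Let $X$ have finite support and let $\tau>0$. There is a finite-valued random variable $J$, with $(X,J)$ independent of $\xi$, such that $\sqrt\tau X$ is stable conditionally on each value of $J$, and*
$$
\mathcal I(J;X)\le2\,\mathcal I(J;\sqrt\tau X+\xi).
$$

**Remark 4.1.** Several ideas in the proofs come from elsewhere.

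- Proposition 4.2 uses the concave-envelope argument of Anantharam et al. (2013), in the spirit of the entropy-efficient decompositions of Eldan (2020).
- Lemma A.1 is due to Huang and Tropp (2021). Its iteration follows Haagerup and Pisier (1993) and Rajendran and Tulsiani (2023). Iterated Poincaré inequalities are used similarly by Kothari and Steinhardt (2017).
- Lemma A.3 is a form of simultaneous smoothing [Drescher and Fawzi (2013)] in which a subpolynomial loss is allowed.
- Lemma A.4 is a tensor analogue of the existence of pendant pairs for symmetric submodular functions [Gomory and Hu (1961), Queyranne (1998)].

## Appendix A: Proofs

A tensor has at most $k$ indices, called *legs*, and each leg ranges over a Euclidean space. The *size* of a tensor is the product of the dimensions of its legs. For a set $W$ of legs, $T_W$ is the matrix whose rows are indexed by $W$ and whose columns are indexed by the other legs. For legs $a\ne b$, put
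$$
\|T\|_{ab}=\max\{\|T_W\|_{\rm op}:a\in W,\ b\notin W\}.
$$
The entrywise inner product is written $T\cdot G$.

The integer $k$ is fixed, and all sizes are at most $N$. A quantity is $N^{o(1)}$ if it is eventually smaller than every positive power of $N$. It is *negligible* if it is eventually smaller than every negative power. These statements are uniform in everything except $k$.

### A.1. Polynomial random matrices

For a random matrix $F$, let $\|F\|_p=(\mathbb E\operatorname{tr}(F^\top F)^{p/2})^{1/p}$. For a matrix-valued function $F$, let $\nabla_rF$ and $\nabla_cF$ be the block row and the block column formed by its partial derivatives.

**Lemma A.1.** *Let $Z$ satisfy (4.4), let $F$ be a matrix-valued polynomial, and let $p=2q$ with $q$ odd. Then*
$$
\|F(Z)-\mathbb EF(Z)\|_p\le p\big(\|\nabla_rF(Z)\|_p+\|\nabla_cF(Z)\|_p\big).
$$

*Proof.* First let $F$ be symmetric, and put $\Gamma=\sum_i(\partial_iF)^2$. Let $D=F(Z)-F(Z')$, where $Z'$ is an independent copy of $Z$. Since $q$ is odd, $\mathbb ED^q=0$.

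The divided difference of $x^q$ at two points $u,v$ has square at most $q^2(u^{2q-2}+v^{2q-2})/2$. Working in an eigenbasis of $D$, we obtain
$$
\|\partial(D^q)\|_F^2\le q^2\operatorname{tr}\big(D^{2q-2}(\partial D)^2\big).
$$
The pair $(Z,Z')$ also satisfies (4.4). Apply it to each entry of $D^q$ and use Hölder's inequality:
$$
\mathbb E\operatorname{tr}D^{2q}\le2q^2\,\mathbb E\operatorname{tr}\big(D^{2q-2}(\Gamma(Z)+\Gamma(Z'))\big)\le4q^2(\mathbb E\operatorname{tr}D^{2q})^{1-1/q}(\mathbb E\operatorname{tr}\Gamma^q)^{1/q}.
$$
By Jensen's inequality, $\|F-\mathbb EF\|_p\le\|D\|_p\le p\,(\mathbb E\operatorname{tr}\Gamma^q)^{1/p}$.

For general $F$, apply this to $\left(\begin{smallmatrix}0&F\\F^\top&0\end{smallmatrix}\right)$. For that matrix, $\mathbb E\operatorname{tr}\Gamma^q=\|\nabla_rF\|_p^p+\|\nabla_cF\|_p^p$. ∎

The *Appell tensors* of a random vector $Z$ are the symmetric tensors
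$$
P_j^Z(z)=\nabla_w^j\big(e^{w^\top z}/\mathbb Ee^{w^\top Z}\big)\big|_{w=0}.
$$
They satisfy $\mathbb EP_j^Z(Z)=0$ for $j\ge1$. The derivative $\partial_iP^Z_j$ is the sum, over the $j$ legs, of $e_i$ on that leg times $P^Z_{j-1}$ on the others. If $Z=X+\xi$, then
$$
P_j^X(x)=\mathbb EP_j^Z(x+\xi). \tag{A.1}
$$

**Lemma A.2.** *Let $Z$ be standard Gaussian or stable. Let $G$ have legs $a,b$ and $j$ further legs. Let $M$ be the matrix obtained by contracting these further legs with $P_j^Z(Z)$. For $p$ as in Lemma A.1,*
$$
\|M\|_p\le j!\,(2p)^jN^{1/p}\|G\|_{ab}.
$$
*In particular, $\|M\|_{\rm op}\le N^{o(1)}\|G\|_{ab}$ outside an event of negligible probability.*

*Proof.* By (A.1) and Jensen's inequality, it is enough to treat $Z$ satisfying (4.4). The case $j=0$ is clear.

For $j\ge1$, the matrix $M$ is centered. The matrix $\nabla_rM$ is a sum of $j$ matrices of the same form with $j-1$ further legs, each obtained by merging one leg of $G$ into $b$. The same holds for $\nabla_cM$, with merging into $a$. Merging does not increase $\|G\|_{ab}$, so Lemma A.1 completes the induction.

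For the last claim, take $p$ of order $\log^2N$ and apply Markov's inequality. ∎

### A.2. Pendant pairs in tensors

Given $T$ and legs $a\ne b$, let $T_W^{>\theta}$ be the part of the singular value decomposition of $T_W$ with singular values larger than $\theta$. Put
$$
e(\theta)=\max\{\|T_W^{>\theta}\|_F:a\in W,\ b\notin W\}.
$$

**Lemma A.3.** *There is $C_k\ge1$ with the following property. If $\|T\|_F=1$ and $\theta>0$, there is a tensor $G$ with*
$$
\|G\|_{ab}\le N^{o(1)}\theta,\qquad\|T-G\|_F\le C_k\,e(\theta)+\text{negligible}.
$$

*Proof.* Let $j$ be the number of legs other than $a$ and $b$. Contract each such leg $c$ with an independent standard Gaussian vector $g_c$, and call the resulting matrix $M$. Let $\Delta(M,\theta)$ be the Frobenius distance from $M$ to the operator-norm ball of radius $\theta$. We claim that, for some $L_j=N^{o(1)}$,
$$
\big(\mathbb E\Delta(M,L_j\theta)^2\big)^{1/2}\le C_j'\,e(\theta)+\text{negligible}. \tag{A.2}
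$$
This is clear for $j=0$.

For $j\ge1$, contract all these legs but one, say $c$. This gives a random tensor $U$ with legs $a,b,c$. The induction hypothesis applies to both matrices $U_{\{a\}}$ and $U_{\{a,c\}}$, since they arise from $T$ by merging $c$ into $b$ or into $a$.

Put $\theta'=L_{j-1}\theta$. On leg $a$, project away the singular vectors of $U_{\{a\}}$ with singular value above $2\theta'$. On leg $b$, do the same for $U_{\{a,c\}}$. The resulting tensor $U'$ satisfies
$$
\|U'\|_{ab}\le2\theta',\qquad\|U-U'\|_F\le2\Delta(U_{\{a\}},\theta')+2\Delta(U_{\{a,c\}},\theta').
$$
By Lemma A.2, conditionally on $U$, the contraction $U'[g_c]$ has operator norm at most $N^{o(1)}\theta'$ outside an event of negligible probability. That event contributes negligibly, because $\mathbb E[\|U'[g_c]\|_F^4\mid U]\le3\|U\|_F^4$ and $\mathbb E\|U\|_F^2=1$. Finally, $\mathbb E\|(U-U')[g_c]\|_F^2=\mathbb E\|U-U'\|_F^2$. This proves (A.2).

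Let $\tilde M$ be the point nearest to $M$ in the ball of radius $L_j\theta$, and set $G=\mathbb E[\tilde M\otimes\bigotimes_cg_c]$. Since $T=\mathbb E[M\otimes\bigotimes_cg_c]$, Bessel's inequality gives $\|T-G\|_F^2\le\mathbb E\|M-\tilde M\|_F^2$.

Now let $W$ contain $a$ but not $b$. Let $u$ and $v$ be unit tensors on $W$ and on its complement. Their contractions with the Gaussian vectors satisfy $\mathbb E|u[g]|^2=\mathbb E|v[g]|^2=1$. Therefore
$$
u^\top G_Wv=\mathbb E\,u[g]^\top\tilde M\,v[g]\le L_j\theta .\qquad∎
$$

**Lemma A.4.** *Let $T$ have at least two legs, one of which, $\ell_0$, is distinguished. There are legs $a\ne\ell_0$ and $b\ne a$, a subspace $E$ of leg $a$ of some dimension $m\ge1$, and a tensor $G$ whose leg $a$ lies in $E$, such that*
$$
\|G\|_{ab}\le m^{-1/2},\qquad T\cdot G\ge\|T\|_F/N^{o(1)} .
$$

*Proof.* Assume $\|T\|_F=1$. We use induction on the number of legs.

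With two legs, write $T=\sum_is_iu_iv_i^\top$ with $s_1\ge s_2\ge\cdots$. Choose $m$ to maximize $ms_m^2$, so that $1\le(1+\log N)ms_m^2$. Then $G=m^{-1/2}\sum_{i\le m}u_iv_i^\top$ has the required properties.

With more legs, fix two legs $a_0,b_0$ different from $\ell_0$, and define $e(\cdot)$ for this pair.

*Step 1: choice of a scale.* Fix $\gamma>0$. Put $\theta_i=N^{i\gamma}/(2\sqrt N)$ and $c=1/(4C_k)$. We have $e(\theta_0)\ge1/2$, and $e(\theta_i)=0$ for $i\ge1/\gamma$. Let $i$ be the largest index with $e(\theta_i)\ge c^i/2$, and write $e=e(\theta_i)$. Then $e$ is bounded below by a constant depending only on $k$ and $\gamma$, and $e(\theta_{i+1})\le ce$.

Lemma A.3 at level $\theta_{i+1}$ gives, for large $N$, a tensor $H$ with
$$
\|H\|_{a_0b_0}\le\Lambda:=N^{2\gamma}\theta_i,\qquad\|T-H\|_F\le e/2 .
$$
Let $W$ attain $e(\theta_i)$. Exchanging $a_0$ and $b_0$ if necessary, we may assume that $W$ contains $a_0$ and contains neither $b_0$ nor $\ell_0$. Write $T_W^{>\theta_i}=\sum_{l\le r}s_lu_lv_l^\top$, so that $\sqrt r\,\theta_i\le e$.

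*Step 2: contraction of the complement of $W$.* Introduce a new leg $\ell$ of dimension $r$. Let $B$ be the tensor with legs $\ell$ and $W^c$ whose $l$th slice is $u_l^\top H_W/\Lambda$. Each flattening of $B$ that separates $\ell$ from $b_0$ is a compression of a flattening of $H/\Lambda$ that separates $a_0$ from $b_0$. Hence $\|B\|_{\ell b_0}\le1$.

Let $T'$ be the contraction of $T$ with $B$ over $W^c$. Its legs are $W$ and $\ell$, and its size is at most $N$. Pairing $T'$ with $\sum_lu_l\otimes e_l$ gives
$$
\sqrt r\,\|T'\|_F\ge\frac{T_W^{>\theta_i}\cdot H_W}{\Lambda}\ge\frac{e^2}{2\Lambda}.
$$
Thus $\|T'\|_F\ge eN^{-2\gamma}/2$.

*Step 3: induction.* The tensor $T'$ has fewer legs than $T$. Apply the lemma to it, with $\ell$ distinguished, to obtain $a\in W$, a leg $b'$, a subspace $E$ and a tensor $G'$. Let $G$ be the contraction of $G'$ with $B$ over $\ell$. Then $T\cdot G=T'\cdot G'$. Put $b=b'$ if $b'\ne\ell$, and $b=b_0$ otherwise.

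Consider a flattening of $G$ that separates $a$ from $b$. After transposing if necessary, $b_0$ is a column leg. The flattening then equals
$$
(G'_{\rm flat}\otimes I)(I\otimes B_{\rm flat}),
$$
where the original legs keep their sides, and $\ell$ is a column leg of $G'$ and a row leg of $B$. The first factor separates $a$ from $b'$, and the second separates $\ell$ from $b_0$. The norm of the product is therefore at most $m^{-1/2}$. Since $\gamma$ is arbitrary, the lemma follows. ∎

### A.3. Proof of Proposition 4.1

We may assume that $X$ is centered. Let $\kappa_k$ be its $k$th cumulant tensor.

**Lemma A.5.** *Let $X\in\mathbb R^d$, $d\le n$, be centered and stable, with $\operatorname{Cov}X\preceq sI$ and $s\le1$. For every fixed $k\ge2$,*
$$
\|\kappa_k\|_F\le n^{o(1)}s\sqrt d+\text{negligible}.
$$

*Proof.* Take $N=n^k$ and write $P_j=P_j^X(X)$. Differentiating the logarithmic Laplace transform gives
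$$
\mathbb E[X\otimes P_j]=\kappa_{j+1},\qquad\mathbb E[X\otimes X\otimes P_{k-2}]=\kappa_k+\sum_{V}\kappa_{\{a\}\cup V}\otimes\kappa_{\{b\}\cup V^c}. \tag{A.3}
$$
Here $a$ and $b$ are the legs carrying the two factors $X$. The sum runs over subsets $V$ of the other $k-2$ legs, and the subscripts indicate the legs on which each cumulant sits.

By (A.1) and $j$ applications of (4.4), $\mathbb E(T\cdot P_j)^2\le2^j(j!)^2\|T\|_F^2$ for $j\ge1$. The first identity in (A.3) then gives, for each unit vector $v$,
$$
\|\kappa_{j+1}[v,\cdot]\|_F\le2^{j/2}j!\sqrt s. \tag{A.4}
$$

We use induction on $k$; the case $k=2$ is clear. Apply Lemma A.4 to $\kappa_k$, and let $\Pi$ be the projection onto $E$. It suffices to bound $\kappa_k\cdot G$, which we do by pairing the second identity in (A.3) with $G$.

The left-hand side becomes $\mathbb E\,X^\top MX$, where $M$ is the matrix of Lemma A.2 and $M=\Pi M$. We have
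$$
\mathbb E|\Pi X|^2\le ms,\qquad\mathbb E|X|^2\le ds,\qquad\mathbb E|X|^4\le20n^2,
$$
the last by (4.4). Lemma A.2 and Hölder's inequality on the exceptional event give
$$
|\mathbb E\,X^\top MX|\le n^{o(1)}m^{-1/2}\sqrt{ms}\sqrt{ds}+\text{negligible}=n^{o(1)}s\sqrt d+\text{negligible}.
$$

In the sum over $V$, the terms with $V$ or $V^c$ empty vanish, because $X$ is centered. Each remaining term is at most
$$
\|G\|_{ab}\,\|\Pi\kappa_{\{a\}\cup V}\|_F\,\|\kappa_{\{b\}\cup V^c}\|_F .
$$
By (A.4), the middle factor is at most a constant times $\sqrt{ms}$. The last factor is a cumulant of order less than $k$, so the induction hypothesis applies to it. ∎

For a centered $X$, define
$$
K_X(t)=\mathrm{KL}\big(\operatorname{law}(\sqrt tX+\xi)\,\|\,\mathcal N(0,I)\big)=\frac t2\operatorname{tr}\Sigma-\mathcal I(X;\sqrt tX+\xi).
$$
We must show that $K_X(t)\le(t/4)\operatorname{tr}\Sigma^2+n^{-2}$.

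*Step 1: a single scale of variance.* Let $X$ be as in Lemma A.5, and let $t'\le n^{-\gamma/2}$. Put $Z=X+\xi$ and $h^2=1/t'-1\ge1/(2t')$. Define
$$
F(Z+h\xi')=\mathbb E[X\mid Z+h\xi'],\qquad u=\mathbb E|F(Z+h\xi')|^2 .
$$
By (4.1), $K_X(t')\le t'u/2$.

With $\phi(z)=\mathbb EF(z+h\xi')$, we have $u=\mathbb E\,X^\top\phi(Z)$. Bessel's inequality for Hermite polynomials in $\xi'$ gives
$$
\mathbb E\|\nabla^j\phi(Z)\|_F^2\le j!\,(2t')^ju .
$$
Fix $k\ge10/\gamma$, put $\phi_j=\mathbb E\nabla^j\phi(Z)$, and write
$$
\phi(z)=\sum_{j<k}\phi_j[P_j^Z(z)]/j!+\psi(z).
$$
All derivatives of $\psi$ of order less than $k$ have mean zero at $Z$. Iterating (4.4) therefore gives $\mathbb E|\psi(Z)|^2\le2^k\,\mathbb E\|\nabla^k\phi(Z)\|_F^2$. By (A.1), (A.3) and $\mathbb E|X|^2\le n$,
$$
u\le\sum_{j=1}^{k-1}\frac{\|\kappa_{j+1}\|_F\|\phi_j\|_F}{j!}+\sqrt{n\,\mathbb E|\psi(Z)|^2}\le C\sqrt u\Big(\sqrt{t'}\max_{2\le j\le k}\|\kappa_j\|_F+\sqrt{n\,t'^k}\Big),
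$$
where $C$ depends only on $k$. Lemma A.5 now yields, for large $n$,
$$
K_X(t')\le n^{o(1)}t'^2s^2d+n^{-3}. \tag{A.5}
$$

*Step 2: general covariance.* Group the eigenvalues of $\Sigma$ into $L=\lceil\log^2n\rceil+1$ blocks. For $0\le i\le L-2$, block $i$ contains those in $(2^{-i-1},2^{-i}]$. The last block contains the rest. Write $X=\sum_iX_i$ for the corresponding orthogonal decomposition, and let $d_i$ be the dimension of block $i$. Each $X_i$ is stable, and
$$
\sum_i4^{-i}d_i\le4\operatorname{tr}\Sigma^2+\text{negligible}.
$$

Let $f$ be the logarithm of the density of $\sqrt tX+\xi$ with respect to $\mathcal N(0,I)$. The function $f$ is convex and $\mathbb Ee^{f(\xi)}=1$. By convexity and the variational formula for relative entropy,
$$
K_X(t)=\mathbb Ef(\sqrt tX+\xi)\le\frac1L\sum_i\mathbb Ef(L\sqrt tX_i+\xi)\le\frac1L\sum_iK_{X_i}(L^2t).
$$
Applying (A.5) to each block gives $K_X(t)\le n^{o(1)}t^2\operatorname{tr}\Sigma^2+n^{-2}$. Since $t=n^{-\gamma}$, this proves the proposition. ∎

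### A.4. Proof of Proposition 4.2

By scaling, take $\tau=1$, and put $Z=X+\xi$. A choice of $J$ is a decomposition of the law of $X$ as $\sum_jp_j\nu_j$. Up to a constant,
$$
2\,\mathcal I(J;Z)-\mathcal I(J;X)=\sum_jp_j\Psi(\nu_j),
$$
where $\Psi(\nu)$ is the entropy of $\nu$ minus twice the differential entropy of $\nu*\mathcal N(0,I)$. The function $\Psi$ is continuous on a finite-dimensional simplex. By Carathéodory's theorem, the maximum over finite decompositions is attained. It is nonnegative, because $J$ may be constant. This gives the stated inequality.

Now work under one component $\nu_j$ of a maximizer. Let $g$ be a centered function of $X$, and split $\nu_j$ equally into $(1\pm\alpha g)\nu_j$. As $\alpha\to0$, the objective changes by
$$
p_j\alpha^2\Big\{\operatorname{Var}\mathbb E[g(X)\mid Z]-\tfrac12\operatorname{Var}g(X)\Big\}+o(\alpha^2).
$$
By maximality, conditional expectation given $Z$ has squared norm at most $1/2$ on centered functions of $X$. The same bound holds for its adjoint. Hence, for smooth $f$, the Gaussian Poincaré inequality gives
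$$
\operatorname{Var}f(Z)=\mathbb E\operatorname{Var}(f(Z)\mid X)+\operatorname{Var}\mathbb E[f(Z)\mid X]\le\mathbb E|\nabla f(Z)|^2+\tfrac12\operatorname{Var}f(Z).
$$
This is (4.4). ∎

### A.5. Proof of Theorem 4.1

Put $\beta=n^{\varepsilon/2}$. For a pair $\omega=(\mu,A)$ with $|\mu|\le e^n$ and $0\preceq A\preceq I$, let
$$
r_\omega(\eta)=(\eta-\mu)^\top(I-A)(\eta-\mu)+\beta^{-1}\operatorname{tr}A^2 .
$$

*Step 1: an inequality for each prior.* Let $X$ have finite support in $S$. We construct $J$ and pairs $\omega_J$ such that
$$
\mathbb E\,r_{\omega_J}(X)+\beta^{-1}\mathcal I(J;X)\le2\,\mathcal I(X;X+\xi)+1/n. \tag{A.6}
$$

Put $\alpha=\varepsilon/4$, $m=\lceil5/\alpha\rceil$ and $\gamma=\alpha/m$. For $0\le i\le m$, let $\tau_i=n^{i\gamma}$ and $Z_i=\sqrt{\tau_i}X+\xi$. Let $J_0$ be constant. Given $J_{i-1}$, apply Proposition 4.2 at level $\tau_i$ to each conditional law of $X$. Let $J_i$ record both $J_{i-1}$ and the new label. Define
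$$
\Phi_i=\frac2{\tau_i}\mathcal I(X;Z_i\mid J_i),\qquad D_i=\Phi_0-\Phi_i .
$$
By (4.1), mutual information divided by the signal-to-noise ratio is nonincreasing. Therefore
$$
\mathcal I(J_i;X\mid J_{i-1})\le2\big\{\mathcal I(X;Z_i\mid J_{i-1})-\mathcal I(X;Z_i\mid J_i)\big\}\le\tau_i(\Phi_{i-1}-\Phi_i).
$$
It follows that $D_i$ is nondecreasing and that $\mathcal I(J_i;X)\le\tau_iD_i$.

We also have $D_i\le\Phi_0\le n\log(1+e^{2n})\le n^3$. Since $m\alpha\ge5$, there is $i<m$ with
$$
D_{i+1}\le n^\alpha\big(D_i+1/(2n)\big).
$$
Take $J=J_{i+1}$. As $\tau_{i+1}\le n^\alpha$ and $\beta=n^{2\alpha}$,
$$
\beta^{-1}\mathcal I(J;X)\le D_i+1/(2n). \tag{A.7}
$$

Given $J=j$, let $\mu_j$ and $\Sigma_j$ be the mean and covariance of $X$, and put $A_j=\tau_{i+1}\Sigma_j$. Stability gives $A_j\preceq I$. Proposition 4.1, applied to $\sqrt{\tau_{i+1}}X$, gives
$$
\operatorname{tr}\Sigma_j-\frac{\tau_{i+1}}2\operatorname{tr}\Sigma_j^2\le\frac2{\tau_i}\mathcal I(X;Z_i\mid J=j)+2n^{-2}.
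$$
Because $\beta\ge2\tau_{i+1}$, the left-hand side is at least
$$
\mathbb E[r_{\omega_j}(X)\mid J=j]=\operatorname{tr}\Sigma_j-\tau_{i+1}\operatorname{tr}\Sigma_j^2+\beta^{-1}\tau_{i+1}^2\operatorname{tr}\Sigma_j^2 .
$$
Average over $j$ and use $\mathcal I(X;Z_i\mid J_{i+1})\le\mathcal I(X;Z_i\mid J_i)$. This gives $\mathbb E\,r_{\omega_J}(X)\le\Phi_i+1/(2n)$. Adding (A.7) proves (A.6).

*Step 2: from priors to points.* Condition (4.2) implies $\rho\ge0$. Partition $S$ into $e^{O(n^2)}$ cells of diameter at most $e^{-2n}$. In each cell choose a point that minimizes $\rho$ to within $1/n$, and call the set of these points $S_0$. Each $r_\omega$ varies by at most $4e^{-n}$ on a cell, so it is enough to treat $\eta\in S_0$.

For a finitely supported distribution $P$ of $\omega$, put
$$
\ell_P(\eta)=-\beta^{-1}\log\int e^{-\beta r_\omega(\eta)}\,dP(\omega).
$$
This is convex in $P$. Given $X$ on $S_0$, take $P$ to be the law of $\omega_J$. Jensen's inequality, (A.6) and (4.2) give $\mathbb E\,\ell_P(X)\le\mathbb E\rho(X)+1/n$. By the separation theorem in $\mathbb R^{S_0}$, a single $P$ satisfies $\ell_P\le\rho+2/n$ on all of $S_0$.

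*Step 3: extraction of a list.* Every nonnegative random variable $U$ satisfies $\mathbb EU\le2\sup_vv\,\mathbb P(U\ge v)^{1/2}$. Apply this to $U=e^{-\beta r_\omega(\eta)}$ under $P$. For each $\eta\in S_0$ we obtain a level $u_\eta$ such that $q_\eta=P\{r_\omega(\eta)\le u_\eta\}$ is positive and
$$
u_\eta+\frac1{2\beta}\log\frac1{q_\eta}\le\rho(\eta)+\frac2n+\frac{\log2}\beta .
$$

Draw $\omega_1,\omega_2,\dots$ independently from $P$. With probability at least $1/2$, every $\eta\in S_0$ has an index $j\le\lceil\log(2|S_0|)/q_\eta\rceil$ with $r_{\omega_j}(\eta)\le u_\eta$. Fix such a realization and keep the finitely many terms needed. Choose weights $\pi_j\ge1/(j(j+1))$ that sum to one. For the index attached to $\eta$, we have $\log(1/\pi_j)\le2\log(1/q_\eta)+O(\log n)$. Hence
$$
r_{\omega_j}(\eta)+\frac1{4\beta}\log\frac1{\pi_j}\le\rho(\eta)+O\Big(\frac{\log n}\beta\Big).
$$
For large $n$, $1/(4\beta)\ge n^{-\varepsilon}$ and the total error is at most $n^{-\varepsilon/4}$. ∎

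### A.6. Proof of Theorem 3.1

Take $\sigma=1$, multiply all risks by $n$, and write $\bar R=n\bar R(\mathcal H)$. Let $S=\{\eta:d(\eta)^2\le16n\}$. For large $n$, this set lies in the Euclidean ball of radius $B=n^{1+1/\varepsilon}$.

Let $X$ have finite support in $S$, and let $\tau\le1$. The Bayes risk is at most the average risk of a minimax estimator for $\sqrt\tau\,\mathcal H$. It is also at most $B^2$. Thus
$$
\operatorname{mmse}(\tau)\le\mathbb E\,d(X)^2+\min(\bar R/\tau,B^2).
$$
Put $L=8n^{\varepsilon/2}$. By (4.1),
$$
2\,\mathcal I(X;X/\sqrt L+\xi)\le\mathbb E\,d(X)^2/L+1+2\bar R\log B .
$$
This is (4.2) for the set $S/\sqrt L$. Apply Theorem 4.1 with $\varepsilon/2$ in place of $\varepsilon$, and scale back. We obtain an affine family with
$$
n\,\mathcal O_{\mathcal A}(\eta)\le d(\eta)^2+2L(1+\bar R\log B)\qquad\text{for }\eta\in S .
$$

Halve all the weights and add the estimator with $A=I$, giving it weight $1/2$. On $S$ this costs $8\log2$. Outside $S$, the new estimator gives $n\,\mathcal O_{\mathcal A}(\eta)\le8(n+\log2)\le d(\eta)^2$. For large $n$, the total remainder is at most $n^\varepsilon(\bar R+1)$. ∎

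### A.7. Proof of Corollary 4.1

Let $\varphi$ be the test and $\alpha=\mathbb E\varphi(\xi)$. Let $q$ have density $1+(\varphi-\alpha)/6$ with respect to $\mathcal N(0,I)$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/6$,
$$
2\,\mathrm{KL}(\mathcal N(\eta,I)\,\|\,q)\le|\eta|^2-1/18\qquad\text{for }\eta\in\Theta .
$$
Apply Theorem 4.1, with $\varepsilon/2$ in place of $\varepsilon$, to $S=\Theta\cap\{|\eta|\le n\}$ and $\rho(\eta)=|\eta|^2-1/18$.

Define $v_j=(I-A_j)\mu_j/(\mu_j^\top(I-A_j)\mu_j)^{1/2}$, with $v_j=0$ if the denominator vanishes. Then $|v_j|\le1$, and
$$
|\eta|^2-(\eta-\mu_j)^\top(I-A_j)(\eta-\mu_j)\le\eta^\top A_j\eta+(v_j^\top\eta)^2 .
$$
Take $B_j=A_j+v_jv_j^\top$, so that $\operatorname{tr}B_j^2\le2\operatorname{tr}A_j^2+2$. Halve the weights, and add $B=I$ with weight $1/2$ to cover $|\eta|>n$. This gives (4.3) for large $n$.

For the converse, Lemma 1 of Laurent and Massart (2000) shows that $\xi^\top B_j\xi-\operatorname{tr}B_j\le\operatorname{tr}B_j^2+5w$ with probability at least $1-e^{-w}$. Take $w=n^{\varepsilon/2}c_j/10$ and sum over $j$. For large $n$, the level is at most $\exp(-n^{\varepsilon/2}/10)$.

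Under $\eta\in\Theta$, the statistic with the index given by (4.3) has mean $m\ge n^\varepsilon c_j$ and variance at most $2c_j+8m$. Chebyshev's inequality completes the proof. ∎
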